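\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\begin{document}

\title{\bf Hilbert-space factorization is irreversible, and its least dissipation obeys an inverse-square law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By treating the identification of a tensor-product factorization as a thermodynamic process, it is shown that no finite observer can record a factorization reversibly, and the order of the least possible dissipation is determined. An observer who uses $n$ interactions to remove $B$ bits of uncertainty about a factorization with $D$ parameters must produce entropy at least of order $[h/(h+n)]^2$, where $h=D(2^{B/D}-1)$. This bound allows adaptive, fully coherent strategies, and memories and baths of any size. For $B\geq D$ and large $n$ it is attained, up to a factor independent of $B$ and $D$. If the only randomness available is that of fair coins, the optimum rises to order $h/n$. The familiar charge of $kT\ln 2$ per bit applies to a complete cycle of recording and erasure, whose least excess cost obeys the same inverse-square law.
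\end{abstract}

\section{Introduction}

Paolo Zanardi pointed out in 2001 that a Hilbert space admits a continuum of decompositions into subsystems, and that the available interactions select among them \cite{zanardi:01,zanardi:04}. An observer who does not know these interactions must discover the decomposition by experiment. Chris Fields \cite{fields:14} argued in 2014 that doing so is dissipative, and estimated the price at roughly $kT$ for each bit removed from a ``factorization entropy'' $S_F$, the logarithm of the number of factorizations compatible with the observer's records. His estimate rests on the macroscopic character of reference frames; his later treatment of system identification \cite{fields:18} takes a per-bit cost as a premise.

Information thermodynamics supports only part of this claim. Recording and then erasing $I$ nats of information takes work at least $kTI$ \cite{sagawa:09}, and the cost of erasure has since been refined for finite baths \cite{reeb:14,lipka:24} and applied to query algorithms \cite{meier:23}. Recording itself, however, can be reversible \cite{bennett:82}, as can every stage of quantum estimation in the many-copy accounting of \cite{lipka:18}. Several results suggest that finite resources change this conclusion. Reference-frame information cannot be broadcast \cite{marvian:19,lostaglio:19}; a phase cannot be estimated coherently without a promise about its value \cite{rall:21}; and implementing a given channel with limited coherence or free energy forces irreversibility \cite{tajima:22,tajima:25}. Closest in form to what follows is an inequality of Chu and Cai \cite{chu:22}, inverse-square in the interrogation time, for the outcome entropy of an optimal measurement on a pure one-parameter probe; Dooley \textit{et al.} \cite{dooley:22} have objected that this entropy is always $\ln 2$. None of these works determines how little entropy can be produced by an observer who is free to choose her whole strategy.

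This paper determines that quantity, up to a constant factor, for an observer allowed many interactions. It is first shown that the dissipation is strictly positive, with an explicit bound for every number of interactions. A protocol is then constructed that matches the bound in its dependence on the number of interactions, the number of bits and the dimension. The result proves Fields' claim that factorization is dissipative, and replaces his linear estimate of the dissipation by a different law.

\section{Factorization is a measurement}

In how many ways can a qubit sit inside a four-level system? There is a nine-parameter family of them. In general, let $\mathcal{H}=\mathbb{C}^a\otimes\mathbb{C}^b$ with $a,b\geq2$ and $d=ab$, and let $f_0$ be the algebra of operators on the first factor. A \textit{factorization} is a rotated algebra $Uf_0U^\dagger$, written $f=Uf_0$ for short; it comprises the observables of a system $\mathbf{S}$. The unitaries that fix $f_0$ are the product unitaries, so the factorizations form a compact connected manifold $\F$ of dimension
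\begin{equation}
D=d^2-(a^2+b^2-1)=(a^2-1)(b^2-1).
\end{equation}
Let $U$ be Haar distributed, let $\langle\cdot\rangle$ denote the average over $U$, and let $\mu$ be the resulting probability measure on $\F$. Confining $f$ to a region of measure $2^{-B}$ lowers $S_F$ by $B$ bits.

Let $\mathbf{O}$ comprise everything the observer controls, including $\mathcal{H}$, and let $\mathbf{E}$ be the traced-over environment. Both have finite but arbitrary dimension. They start in a state $\rho^0=\rho^0_{\mathbf{O}}\otimes\gamma$ independent of $U$, where $\gamma$ is a Gibbs state at temperature $T$. A \textit{protocol} with $n$ interactions is a unitary
\begin{equation}
W(U)=V_nO_nV_{n-1}\cdots V_1O_1V_0, \label{protocol}
\end{equation}
in which the $V_i$ are arbitrary $U$-independent unitaries on $\mathbf{OE}$, and each $O_i$ applies $U$ or $U^\dagger$, possibly under quantum control. Intermediate measurements and feedback can all be put in this form. An example of the access allowed is an \textit{exchange}, in which $\mathbf{S}$ swaps its state with an $a$-level probe; this counts as two interactions. The final state is $\rho(U)=W\rho^0W^\dagger$.

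The observer's record is a complete set of orthogonal projectors $\Pi_m$ on $\mathbf{O}$. It must be \textit{classical}, i.e. decohered by $\mathbf{E}$, so that every $\Pi_m$ commutes with the reduced state $\rho_{\mathbf{O}}(U)$ for every $U$. Each outcome $m$ names a region $R_m\subset\F$. The protocol \textit{yields $B$ bits with confidence $s$} if every $\mu(R_m)\leq2^{-B}$, and the recorded region contains $f$ with probability at least $s$. Throughout, $B\geq1$ and $2^{-B}<s<1$.

If $Q(U)$ is the heat delivered to $\mathbf{E}$, the entropy produced, in nats, is
\begin{equation}
\Sigma(U)=S(\rho_{\mathbf{O}}(U))-S(\rho^0_{\mathbf{O}})+\frac{Q(U)}{kT}
=S\big(\rho(U)\,\|\,\rho_{\mathbf{O}}(U)\otimes\gamma\big). \label{sigma}
\end{equation}
The second equality, in which $S(\cdot\|\cdot)$ is the relative entropy, is the standard identity of \cite{esposito:10,reeb:14}. The dissipated work is $kT\,\Sigma(U)$. Let $\Sigma_n$ be the infimum of $\langle\Sigma\rangle$ over all protocols with at most $n$ interactions that yield $B$ bits with confidence $s$, and put
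\begin{equation}
h=D\,(2^{B/D}-1),\qquad \alpha=\frac{s-2^{-B}}{1-2^{-B}}.
\end{equation}

The main result can now be stated. \textit{For all $a,b,B,s$ and every $n$,}
\begin{equation}
\Sigma_n\;\geq\;\frac12\left(\frac{\alpha h}{h+6\pi n}\right)^2. \label{lower}
\end{equation}
\textit{Conversely, there is an absolute constant $C$ such that}
\begin{equation}
\limsup_{n\to\infty}\;n^2\,\Sigma_n\;\leq\;C\left(\frac{h+D}{1-s}\right)^2, \label{upper}
\end{equation}
\textit{even if the only interactions allowed are exchanges.} The exponent of $n$ is therefore exact for every $B$. Once the record holds a bit per parameter, $B\geq D$, one has $h\geq D$, and at any fixed confidence such as $s=2/3$ the two bounds agree up to an absolute factor.

Call a protocol \textit{flat} if $\rho^0$ is proportional to a projector. This is the case for a reversible computer supplied with blank qubits and fair coins, and decohered by random phases. \textit{The infimum $\Sigma_n^{\rm flat}$ over flat protocols satisfies}
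\begin{equation}
\Sigma^{\rm flat}_n\geq\frac{\alpha h}{h+6\pi n},\qquad
\limsup_{n\to\infty}\;n\,\Sigma^{\rm flat}_n\leq C\,\frac{h+D}{1-s}. \label{flat}
\end{equation}

In the proofs, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms, $X$ is Hermitian, and $C$ denotes absolute constants that may change from line to line. The slope of a smooth real function on $\F$ is measured by
\begin{equation}
|\nabla g|(f)=\max_{\|X\|\leq1}\;\frac{d}{dt}\,g(e^{itX}f)\Big|_{t=0},
\end{equation}
and that of a function of $U$ in the same way, using $e^{itX}U$.

\section{Factorization is never reversible}

To see why some dissipation is needed, suppose that $\Sigma(U)=0$ for all $U$. By Eqn.~\ref{sigma}, the global state $\rho(U)$ then commutes with each $\Pi_m$, so the outcome probability $p_m(U)=\tr\,\rho(U)\Pi_m$ is a sum of some of its eigenvalues. These eigenvalues do not depend on $U$. Hence $p_m$ takes finitely many values and, being continuous on a connected group, is constant. A reversible record says nothing about $f$.

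To make this quantitative, slice the state along its spectrum, a device due to Connes \cite{connes:76}. Let $P_\lambda$ project onto the eigenvalues of $\rho=\rho(U)$ that exceed $\lambda$, so that $\rho=\int_0^\infty P_\lambda\,d\lambda$. The operators $A_{m\lambda}=P_\lambda\Pi_mP_\lambda$ have spectrum in $[0,1]$, and $p_m=\int_0^\infty\tr A_{m\lambda}\,d\lambda$. Define
\begin{equation}
u=\sum_m\int_0^\infty\tr\,(A_{m\lambda}-A_{m\lambda}^2)\,d\lambda,\qquad
g_m=\int_0^\infty\tr\,(3A_{m\lambda}^2-2A_{m\lambda}^3)\,d\lambda.
\end{equation}
Here $u$ measures the weight that is shared between outcomes, and $g_m\geq0$ is $p_m$ sharpened by McWeeny's polynomial \cite{mcweeny:60}. Since $3x^2-2x^3-x=x(1-x)(2x-1)$,
\begin{equation}
\sum_m|g_m-p_m|\leq u. \label{close}
\end{equation}
The proof has three steps: small dissipation makes $u$ small, small $u$ makes the $g_m$ vary slowly, and slowly varying functions cannot be concentrated on small regions.

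For the first step, put $\omega=\rho_{\mathbf{O}}(U)\otimes\gamma$ and let $P'_\lambda$ be its spectral projectors, defined like $P_\lambda$. They commute with the $\Pi_m$. The dephasing map $\Delta(Y)=\sum_m\Pi_mY\Pi_m$ is the Hilbert--Schmidt orthogonal projection onto such operators, so
\begin{equation}
\sum_m\tr\,(A_{m\lambda}-A_{m\lambda}^2)=\|P_\lambda\|_2^2-\|\Delta P_\lambda\|_2^2
=\|P_\lambda-\Delta P_\lambda\|_2^2\leq\|P_\lambda-P'_\lambda\|_2^2.
\end{equation}
Let $\rho_i$ and $\omega_j$ be the eigenvalues of $\rho$ and $\omega$, and $c_{ij}$ the squared overlaps of their eigenvectors. The last expression equals $\sum_{ij}c_{ij}(1_{\rho_i>\lambda}-1_{\omega_j>\lambda})^2$, whose integral over $\lambda$ is $\sum_{ij}c_{ij}|\rho_i-\omega_j|$. This is the $\ell_1$ distance between the Nussbaum--Szko{\l}a distributions $c_{ij}\rho_i$ and $c_{ij}\omega_j$ \cite{nussbaum:09}. Their relative entropy is $\sum_{ij}c_{ij}\rho_i\ln(\rho_i/\omega_j)=S(\rho\|\omega)$, so Pinsker's inequality gives
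\begin{equation}
u(U)\leq\sqrt{2\,\Sigma(U)}. \label{pinsker}
\end{equation}
For a flat protocol more is true. Write $\rho=P/\tr P$ and $A_m=P\Pi_mP$. As $A_m$ and $\Pi_mP\Pi_m$ have the same nonzero eigenvalues, and $-x\ln x\geq x-x^2$,
\begin{equation}
\Sigma(U)=S(\Delta\rho)-S(\rho)+S(\Delta\rho\|\omega)
\geq\frac{1}{\tr P}\sum_m\tr\,(-A_m\ln A_m)\geq u(U). \label{flatu}
\end{equation}

For the second step, move $U$ along $e^{itX}U$ with $\|X\|\leq1$. Each $O_i$ in Eqn.~\ref{protocol} has derivative of norm at most 1, so $\dot W=iGW$ with $G$ Hermitian and $\|G\|\leq n$. The operator $A_{m\lambda}$ is unitarily equivalent to $A=P^0_\lambda W^\dagger\Pi_mWP^0_\lambda$, where $P^0_\lambda$ is a fixed spectral projector of $\rho^0$. In particular $g_m$ is smooth, and
\[
\|\dot A\|\leq\|[\Pi_m,G]\|=\tfrac12\|[2\Pi_m-1,G]\|\leq n.
\]
The derivative of $\tr\,(3A^2-2A^3)$ is $6\,\tr\,[(A-A^2)\dot A]$, and $A-A^2\geq0$, so this derivative is at most $6n\,\tr\,(A-A^2)$. The bound does not depend on $X$. One may therefore maximize over $X$ separately for each $m$, and obtain
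\begin{equation}
\sum_m|\nabla g_m|(U)\leq6n\,u(U). \label{slope}
\end{equation}

The third step is an isoperimetric inequality. Put $v_0=2^{-B}$. \textit{If $g\geq0$ is smooth on $\F$ and $\mu(R)\leq v_0$, then}
\begin{equation}
\int|\nabla g|\,d\mu\;\geq\;\frac{h}{\pi}\int g\;\frac{1_R-v_0}{1-v_0}\,d\mu. \label{iso}
\end{equation}
This will be derived from the Riemannian Brunn--Minkowski inequality \cite{cordero:01,sturm:06}, which states the following. On a compact connected $D$-dimensional manifold of nonnegative Ricci curvature, with normalized volume $\mu$, let $\Omega_0$ and $\Omega_1$ be nonempty compact sets. Let $\Omega_t$ consist of the points a fraction $t$ of the way along minimizing geodesics from $\Omega_0$ to $\Omega_1$. Then $\mu(\Omega_t)^{1/D}\geq(1-t)\mu(\Omega_0)^{1/D}+t\mu(\Omega_1)^{1/D}$.

Give $U(d)$ its Hilbert--Schmidt metric and $\F$ the quotient metric. The former has nonnegative sectional curvature, and hence by O'Neill's formula so has the latter \cite{oneill:66}. A minimizing geodesic of $\F$ lifts to a curve of equal length in $U(d)$. This curve is also minimizing, since projection cannot increase length, so it has the form $e^{itX}U$, $0\leq t\leq1$, with $\|X\|\leq\pi$. Write $\Omega^r=\{e^{iX}f:f\in\Omega,\ \|X\|\leq r\}$. Taking $\Omega_0=\Omega$ of measure $v$ and $\Omega_1=\F$ gives, by Bernoulli's inequality,
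\begin{equation}
\mu(\Omega^{\pi t})\geq\big(v^{1/D}+t(1-v^{1/D})\big)^D\geq v+t\,\Psi(v),\qquad
\Psi(v)=D\,(v^{1-1/D}-v). \label{bm}
\end{equation}
Now let $g^r(f)=\max_{\|X\|\leq r}g(e^{iX}f)$ and $v_y=\mu\{g\geq y\}$. Then $\{g^r\geq y\}=\{g\geq y\}^r$, and $(g^r-g)/r\to|\nabla g|$ uniformly as $r\to0$. Integrating Eqn.~\ref{bm} over the level sets therefore gives
\[
\int|\nabla g|\,d\mu\geq\frac1\pi\int_0^\infty\Psi(v_y)\,dy.
\]
The function $\Psi$ is concave, vanishes at 0 and 1, and equals $hv_0$ at $v_0$. It lies above its chords, so $\Psi(v)\geq h\,[\min(v,v_0)-v_0v]/(1-v_0)$. Finally, $\int_0^\infty\min(v_y,v_0)\,dy\geq\int_Rg\,d\mu$ and $\int_0^\infty v_y\,dy=\int g\,d\mu$. This proves Eqn.~\ref{iso}.

It remains to combine the steps. Average $g_m(U)$ over the $U$ that share a factorization, i.e. over right multiplication by product unitaries. This gives a smooth function on $\F$ and does not increase the mean slope. Apply Eqn.~\ref{iso} to it with $R=R_m$. The weights $e_m=(1_{R_m}-v_0)/(1-v_0)$ satisfy $|e_m|\leq1$ because $v_0\leq1/2$, and confidence $s$ means that $\sum_m\langle p_me_m\rangle\geq\alpha$. By Eqns.~\ref{slope} and \ref{close},
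\begin{equation}
6n\langle u\rangle\geq\frac h\pi\sum_m\langle g_me_m\rangle\geq\frac h\pi\,\big(\alpha-\langle u\rangle\big).
\end{equation}
Hence $\langle u\rangle\geq\alpha h/(h+6\pi n)$. Eqn.~\ref{pinsker} gives $\langle\Sigma\rangle\geq\langle u\rangle^2/2$, which proves Eqn.~\ref{lower}; Eqn.~\ref{flatu} proves the first half of Eqn.~\ref{flat}.

\section{The inverse-square law is attained}

How might an observer approach this bound? The usual reversible method is to estimate coherently, copy a rounded answer, and undo the estimate \cite{bennett:73}, with the rounding boundaries placed at random \cite{tashma:13}. Such protocols are flat, and so cannot do better than $1/n$. The protocol below instead divides most of $\F$ into cells, and pushes a noisy pointer by an amount that measures how deep $f$ lies within its cell. The name of the cell is written only if the pointer passes a threshold. Three things must be built: the cells, a gate that applies an $f$-dependent push, and a pointer that stays almost classical when pushed. Constants implied by $O(\cdot)$ and $o(\cdot)$ may depend on $a,b,B,s$, but not on $f$.

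All access to $f$ will be through the operator $J_f=U^{\otimes2}J_0U^{\dagger\otimes2}$ on $\mathcal{H}\otimes\mathcal{H}$, where $J_0$ swaps the two copies of $\mathbb{C}^a$. A controlled $J_f$ takes four exchanges. The observer loads each of two registers into $\mathcal{H}$ in turn and exchanges it with its own probe, applies a controlled swap to the probes, and repeats the two exchanges. The operator $J_f$ depends only on $f$. It also determines $f$, which is the set of partial traces $\tr_2[J_f(1\otimes Y)]$ over the second register.

The tangent space of $\F$ at $f_0$ is the space $\mathfrak{m}$ of Hermitian operators on $\mathbb{C}^a\otimes\mathbb{C}^b$ with both partial traces zero. The projection $\mathcal{P}$ onto $\mathfrak{m}$ removes the two normalized partial traces in turn, and so has norm at most 4. Put $X^{(2)}=X\otimes1+1\otimes X$ and $\Lambda(Y)=(2id)^{-1}\tr_2[Y,J_0]$. The map $\Lambda$ preserves Hermiticity and does not increase the operator norm. For $X\in\mathfrak{m}$,
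\begin{equation}
\Lambda\big(i[X^{(2)},J_0]\big)=d^{-1}\,\tr_2\big(X^{(2)}-J_0X^{(2)}J_0\big)=X, \label{chart}
\end{equation}
since each of the other three terms contains a partial trace of $X$. Thus $f\mapsto J_f$ is an embedding, and $\mathcal{P}\Lambda(J_f)$ is a system of smooth coordinates near $f_0$, vanishing at $f_0$.

The cells require estimates of volume, of a kind familiar from \cite{szarek:98}. Use the invariant metric $\dist(f,f')=\min\{\|V-1\|:Vf=f'\}$, and let $v(r)$ be the measure of a closed ball of radius $r\leq1$. Then
\begin{equation}
(r/\pi)^D\leq v(r)\leq(640\,r)^D. \label{vol}
\end{equation}
The lower bound is Eqn.~\ref{bm} with $\Omega$ a point. For the upper bound, take $f=e^{iX}f_0$ and $f'=e^{iX'}f_0$ with $X,X'$ in the ball of radius $1/40$ in $\mathfrak{m}$. In the exponential series for $J_f-J_{f'}$, the linear term has norm at least $\|X-X'\|$ by Eqn.~\ref{chart}. The remaining terms total at most $4(e^{1/10}-1)\|X-X'\|\leq\frac12\|X-X'\|$. Since $\|J_f-J_{f'}\|\leq4\,\dist(f,f')$, it follows that $\dist(f,f')\geq\|X-X'\|/8$. By comparison of volumes in $\mathfrak{m}$, the ball contains at least $(640r)^{-D}$ points more than $16r$ apart. Their images are the centers of disjoint balls of radius $r$ in $\F$, which proves Eqn.~\ref{vol}.

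The cells are now carved out by random balls, following \cite{ckr:05}. Set
\[
\delta=\frac{1-s}{2},\qquad \epsilon=\frac{2^{-B/D}}{640},\qquad
N_0=\Big\lceil\frac{18D}{\delta}\Big\rceil,\qquad \eta=\frac{\epsilon}{16N_0}.
\]
By Eqn.~\ref{vol}, $v(\epsilon)\leq2^{-B}$ and $v(\epsilon)/v(\epsilon/2)\leq(1280\pi)^D\leq e^{9D}$. If $[\epsilon/2,\epsilon]$ is cut into $N_0$ equal intervals, one of them, $[r-4\eta,r+4\eta]$, must therefore have $v(r-4\eta)/v(r+4\eta)\geq e^{-9D/N_0}\geq1-\delta/2$. Draw centers $f_1,f_2,\dots$ independently from $\mu$, and define
\begin{equation}
R_m=\{f:\ \dist(f,f_m)\leq r-\eta,\quad \dist(f,f_l)\geq r+\eta\ \text{ for }1\leq l<m\}.
\end{equation}
These cells have measure at most $2^{-B}$ and are at least $2\eta$ apart. Define the \textit{core} of $R_m$ by the same formula with $4\eta$ in place of $\eta$; every point within $3\eta$ of the core lies in $R_m$. A given $f$ lies in a core whenever the first center to fall within $r+4\eta$ of it falls within $r-4\eta$, which has probability at least $1-\delta/2$. Hence some finite list of centers has cores whose union $R^*$ has measure at least $1-\delta$. Fix such a list.

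The function $\min\{1,\max\{0,2-\dist(f,R^*)/\eta\}\}$ is $1/\eta$-Lipschitz. Average its values at $Vf$ over a smooth probability density supported on $\|V-1\|\leq\eta$. The result is a smooth function $\phi:\F\to[0,1]$ that equals 1 on $R^*$, vanishes outside the cells, and satisfies
\begin{equation}
|\nabla\phi|\leq L=1/\eta\leq C\,(h+D)/(1-s). \label{lip}
\end{equation}

The second ingredient is a gate whose cost is set by $L$ alone. \textit{Let $H$ be a Hermitian operator on any register, with $\|H\|\leq\tau$. As $\tau\to\infty$, the unitary $e^{-i\phi(f)H}$ can be applied using $CL\tau+o(\tau)$ controlled $J_f$ gates and $O(\tau)$ blank qubits, which are returned blank, with total error $O(\tau^{-4})$ in the state vector.} Converting an amplitude into a phase is a known technique \cite{gaw:19}; the point here is that no further factor of dimension appears in the leading term.

Say that a circuit \textit{encodes} a real number $y$ if its all-zeros matrix element is $y$. Products of encoded numbers are encoded by tensor products of circuits. Linear combinations with coefficients of total modulus at most 1 are encoded by selecting among circuits with a register in superposition. If $Y$ is Hermitian and $\|Y\|_1\leq1$, then $\tr\,(YJ_f)$ is such a combination of diagonal elements of $J_f$ in the eigenbasis of $Y$, and is encoded with a single $J_f$. Two published results are needed. First, for odd $\nu$, amplitude amplification encodes $\sin(\nu\arcsin y)$ with $\nu$ uses of an encoding of $y$ or its inverse \cite{bhmt:02}. Second, if a Hermitian operator $H'$ is the all-zeros block of a circuit, then $C(1+|t|+\log(1/\varepsilon))$ controlled uses of that circuit and its inverse, with a constant number of further qubits, give a circuit whose all-zeros block is within $\varepsilon$ of $e^{-itH'}$ \cite{low:19,gslw:19}. The second result will be applied to $H'=yH/\tau$ with $\varepsilon=\tau^{-8}$, which leaves an error $O(\tau^{-4})$ in the state vector.

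Begin with a coarse estimate. By Hoeffding's inequality, $O(\tau^{1/2}\log\tau)$ Hadamard tests find every matrix element of $J_f$ to within $\tau^{-1/4}$, except with probability $\tau^{-8}$. Run these tests coherently, and let $\hat f=\hat Uf_0$ be a factorization whose $J_{\hat f}$ is nearest to the estimate. On the successful branches, the coordinates $x=\mathcal{P}\Lambda(\hat U^{\dagger\otimes2}J_f\hat U^{\otimes2})$ of $f$ about $\hat f$ are $O(\tau^{-1/4})$. Write
\begin{equation}
\phi(f)=\phi(\hat f)+\phi_1(x)+\phi_2(x),
\end{equation}
where $\phi_1$ is linear and $\phi_2$ vanishes with its first derivatives at 0. By compactness, each derivative of $\phi_2$ is bounded near 0 uniformly in $\hat U$. The three commuting factors of $e^{-i\phi(f)H}$ are applied in turn, under the control of the register holding $\hat f$. The first needs no interactions. For the second, Eqns.~\ref{chart} and \ref{lip} give $|\phi_1(x)|\leq L\|x\|$, so $\phi_1(x)=\tr\,(YJ_f)$ with $\|Y\|_1\leq4L$. This factor therefore takes $CL\tau+O(\log\tau)$ gates $J_f$.

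For the third factor, scale a fixed basis of $\mathfrak{m}$ so that each component $y_i$ of $x$ is encoded with one $J_f$. Let $\nu$ be an odd integer nearest $\tau^{1/8}$, and encode $z_i=\sin(\nu\arcsin y_i)=O(\tau^{-1/8})$. On $|z_i|\leq1/2$, the inverse function $y_i=\sin(\nu^{-1}\arcsin z_i)$ and each of its derivatives are $O(1/\nu)$. Hence $\phi_2$ and each of its derivatives with respect to $z$ are $O(\nu^{-2})$. Its Taylor polynomial of degree 39 in $z$ thus has coefficients $O(\nu^{-2})$ and error $O(\tau^{-5})$, which changes the unitary by $O(\tau^{-4})$. This polynomial is a constant of size $O(\nu^{-2})$ times a number encoded with $O(\nu)$ gates. The third factor therefore takes $O(\nu)\,O(\tau\nu^{-2}+\log\tau)=o(\tau)$ gates.

Every successful branch has now received the same unitary $e^{-i\phi(f)H}$, to within $O(\tau^{-4})$, and the failed branches have norm at most $\tau^{-4}$. Reversing the coarse estimate returns the work qubits to blank with the same error. This completes the gate.

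The third ingredient is the pointer. It is a particle with spin $1/2$ on a ring of $N=10K$ sites, $-5K<j\leq5K$, where $K$ is a large integer. Let $\theta\in[0,2\pi)$ be its lattice momentum, so that $e^{-i\theta}$ moves it by one site. Fix a smooth function $\beta(\theta)$ equal to 0 near $\theta=0$ and to $\pi$ near $\theta=2\pi$, and define
\begin{equation}
\begin{gathered}
H_1=(\theta-\pi)\,\sigma_z,\qquad
H_2=\pi\,[\sigma_z\cos\beta(\theta)+\sigma_x\sin\beta(\theta)],\\
M(t)=e^{-itH_1}e^{-itH_2}.
\end{gathered}
\end{equation}
This is a form of Thouless pump \cite{thouless:83}, acting in opposite directions on the two spin states. For integer $l$, $e^{-ilH_2}=(-1)^l$, and hence
\begin{equation}
M(l+t)=e^{-il\theta\sigma_z}M(t). \label{pump}
\end{equation}
The first factor only permutes the basis states $|j,\sigma\rangle$, sending $j$ to $j+\sigma l$ for $\sigma=\pm1$. All superposition is due to $M(t)$ with $0\leq t<1$.

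As a function of $\theta$, $M(t)$ equals $e^{-it\theta\sigma_z}$ near 0 and $e^{-it(\theta-2\pi)\sigma_z}$ near $2\pi$. It is therefore smooth on the circle, uniformly in $0\leq t\leq1$, and its Fourier coefficients of order $l$ are bounded by $C(1+|l|)^{-5}$. Its matrix elements on the ring are sums of these coefficients over $l+N\mathbb{Z}$, and obey the same bound for $|l|\leq N/2$. Thus
\begin{equation}
\kappa_\sigma(l)=\sum_{\sigma'}|\langle j+l,\sigma|M(t)|j,\sigma'\rangle|^2\leq C(1+|l|)^{-10}. \label{kernel}
\end{equation}
By unitarity and translation invariance, each $\kappa_\sigma$ is a probability distribution. Start the pointer in a mixture of positions with distribution $w(j)$, and with its spin maximally mixed. If $M(t)$ is applied and the pointer is then dephased in the basis $|j,\sigma\rangle$, its distribution becomes $\frac12(w*\kappa_\sigma)(j)$. Its entropy rises by the mean over $\sigma$ of $S(w*\kappa_\sigma)-S(w)$.

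Choose $w=\xi^4/Z$, where $\xi(j)=\max(K-|j|,0)$ and $Z=\sum_j\xi(j)^4\geq K^5/5$. Put $q=(\xi^4+K^2)/Z$, so that $1\leq\sum_jq(j)\leq1+50K^{-2}$. Gibbs' inequality, followed by $\ln y\leq y-1$, gives
\begin{align}
S(w*\kappa_\sigma)-S(w)
&\leq\ln\sum_jq(j)+\sum_{l,j}\kappa_\sigma(l)\,w(j-l)\ln\frac{w(j-l)}{q(j)}\nonumber\\
&\leq\frac{50}{K^2}+\sum_{l,j}\kappa_\sigma(l)\,\frac{[w(j-l)-q(j)]^2}{q(j)}.
\end{align}
Since $|\xi(j-l)^4-\xi(j)^4|\leq4|l|(\xi(j)+|l|)^3$, the last fraction is at most
\[
\frac CZ\;\frac{l^2\xi^6+l^8+K^4}{\xi^4+K^2}\;\leq\;\frac{C(1+l^8)}{K^3}.
\]
There are $10K$ sites, and Eqn.~\ref{kernel} bounds the eighth moment of $\kappa_\sigma$. By Eqn.~\ref{pump}, therefore, \textit{a push $M(t)$ of any size, followed by dephasing, raises the pointer's entropy by at most $C/K^2$.}

The protocol can now be assembled. The observer applies $M(2K\phi(f))$ to the pointer, using two of the gates above with $\tau=2\pi K$. She then repeats the coarse estimate, adds the index of the cell nearest $\hat f$ to a blank label register provided that $|j|\geq K$, and reverses the estimate. Lastly, a maximally mixed environment with zero Hamiltonian dephases the position, spin and label by controlling phase shifts on them. These three registers are the record. The label $m$ names the cell $R_m$, and a blank label names the empty set.

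If $f$ lies in no cell, then $\phi(f)=0$, the pointer stays within $|j|<K$, and nothing is written. If $f\in R_m$, then for large $K$ the nearest cell is $R_m$ on every successful branch. In both cases, up to errors $O(K^{-4})$, the label is a function of $j$ and $f$, so that it adds no entropy, and the work qubits end blank. If $f\in R^*$, the pointer moves by exactly $2K$ sites and the label is written. The confidence is thus at least $1-\delta-o(1)$, which exceeds $s$ for large $K$.

No heat flows, so $\Sigma(U)$ is the increase in the entropy of $\mathbf{O}$. As $\mathbf{O}$ comprises $O(K)$ qubits, Fannes' inequality \cite{fannes:73} shows that the errors $O(K^{-4})$ change this entropy by $O(K^{-3})$. For every $U$, therefore,
\begin{equation}
\Sigma(U)\leq CK^{-2}+O(K^{-3}),\qquad n\leq CLK+o(K). \label{count}
\end{equation}
Taking $K$ as large as a given $n$ allows, and using Eqn.~\ref{lip}, proves Eqn.~\ref{upper}.

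The same protocol becomes flat if $w$ is taken uniform on $|j|<K$. Then $w*\kappa_\sigma=c_j/(2K-1)$ with $0\leq c_j\leq1$, and the entropy increase is $-\sum_jc_j\ln c_j/(2K-1)$. At a site $l$ steps from the nearer edge of the support of $w$, Eqn.~\ref{kernel} gives $\min(c_j,1-c_j)\leq C(1+l)^{-9}$. As $-c\ln c\leq\sqrt{\min(c,1-c)}$, the sum over $j$ is bounded by an absolute constant. Eqn.~\ref{count} then holds with $C/K$ in place of $C/K^2$, which proves the second half of Eqn.~\ref{flat}.

\section{The cost per bit}

What has become of the charge of $kT$ per bit? It cannot be a lower bound on the dissipation of recording, since by Eqn.~\ref{upper} any number of bits can be recorded for less than $kT$ in total. It returns when the observer clears her memory without further access to the system. Let $\bar\rho_{\mathbf{O}}=\langle\rho_{\mathbf{O}}(U)\rangle$, and suppose that a $U$-independent process restores $\rho^0_{\mathbf{O}}$ using a fresh bath at temperature $T$. By Landauer's principle \cite{reeb:14}, it releases mean heat $Q'\geq kT[S(\bar\rho_{\mathbf{O}})-S(\rho^0_{\mathbf{O}})]$. The work $\mathcal{W}$ done over the cycle equals the total heat $\langle Q\rangle+Q'$, so Eqn.~\ref{sigma} gives
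\[
\mathcal{W}/kT\;\geq\;S(\bar\rho_{\mathbf{O}})-\langle S(\rho_{\mathbf{O}}(U))\rangle+\langle\Sigma\rangle.
\]
By Holevo's bound, the difference of entropies is at least the mutual information $I$ between $f$ and the record. By Fano's inequality, $I\geq(sB-1)\ln2$. Hence
\begin{equation}
\frac{\mathcal{W}}{kT}\;\geq\;I+\frac12\left(\frac{\alpha h}{h+6\pi n}\right)^2. \label{cycle}
\end{equation}

The first term is the Sagawa--Ueda bound \cite{sagawa:09}, and is the sense in which Fields' estimate holds. The second shows that no finite protocol for this task reaches that bound. For $B\geq D$ and fixed confidence, its order cannot be improved. In the protocol of Section 4, $\rho_{\mathbf{O}}(U)$ depends only on $f$, and the difference of entropies exceeds $I$ by at most the entropy $O(K^{-3})$ of the work qubits. Landauer's bound can be approached arbitrarily closely, with arbitrarily small error in the final state \cite{reeb:14}. The least excess work is therefore of order $kT\,h^2/n^2$.

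The law can also be read in terms of resolution. Suppose that the record must locate $f$ to within a distance $\epsilon\leq1/1280$ with confidence $2/3$, and define $B$ by $2^{-B/D}=640\,\epsilon$. By Eqn.~\ref{vol} such a record yields $B\geq D$ bits, while the cells of Section 4 lie in balls of radius $\epsilon$. Since $9d^2/16\leq D\leq d^2$, the least dissipated work is, for large $n$ and up to absolute factors,
\begin{equation}
kT\left(\frac{d^2}{n\,\epsilon}\right)^2.
\end{equation}
At fixed $n$, each further bit per parameter multiplies this expression by four.

The lower bound applies more widely than the protocol. Section 3 used only that $\F$ is a $D$-dimensional quotient of $U(d)$ by a closed subgroup, so Eqn.~\ref{lower} also covers factorizations into many parts, and complete reference frames. It used Eqn.~\ref{protocol} only to bound $\|\dot W\|$. If $U$ enters instead through a coupling $UH_0U^\dagger$ acting for a total time $t$, Duhamel's formula gives the same result with $n$ replaced by $2\|H_0\|t/\hbar$.

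\section{Conclusion}

By asking how little entropy an observer can produce while recording a factorization, we have found that the answer is never zero, and that for a precise record and many interactions it is of order $(h/n)^2$. Continuity is what makes the cost unavoidable. If the system is known to be one of the qubits of a given register, a single exchange with an excited probe marks it in an otherwise blank register, and produces no entropy. If the factorization can vary continuously, the probabilities of a classical record must vary with it, while the spectrum of the global state cannot. Some weight must then pass through superpositions of different records, and decoherence destroys these superpositions.

Three questions remain open. The constants in Eqns.~\ref{lower} and \ref{upper} differ, and for $B$ much smaller than $D$ so does their dependence on $B$ and $D$. The upper bound is asymptotic, and the number of interactions at which it takes effect has not been estimated. Finally, operations that do not involve the unknown factorization have been treated as ideal. Restricting them cannot weaken Eqn.~\ref{lower}, but it is not known how closely an observer with imperfect control can approach it.

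\end{document}
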